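# Exact recurrence laws for coherent transport on Husimi cacti

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the recurrence behavior of continuous-time quantum walks on Husimi cacti of every size $N$ and for every initial node. The key step is a proof that the eigenvalues obey no rational relations beyond explicit trigonometric ones. It follows that the return probability first comes back to $1-\varepsilon$ at time $\varepsilon^{-(d-1)/2+o(1)}$, with $d$ given in closed form. The fastest case, $d=2$, occurs only for $N=9$ and for the central nodes of $N=21$. For the space-averaged return probability we obtain a positive lower bound independent of time and size, whereas the known spectral bound drops to $1/N^2$. On large cacti this average exceeds $1-\varepsilon$ during a fraction $2^{-(1/24+o(1))\log_2^3(1/\varepsilon)}$ of the time.

## Introduction

How soon an excitation returns to its starting site is a basic measure of transport in molecular networks. Incoherent hopping relaxes to equipartition. Coherent motion on a finite network, modelled by a continuous-time quantum walk (CTQW) [2,3], comes back arbitrarily close to its initial state. Dendrimers are a standard testing ground [4]. When the excitation resides on their bonds, the relevant network is the Husimi cactus.

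Blumen, Bierbaum and Mülken [1] observed numerically that a walk started at the center is nearly recurrent for $N\le21$, but not for $N=45$. They also bounded the space-averaged return probability from below using the eigenvalues alone. The spectra of the cacti were later computed by Galiceanu and Blumen [5]; see [6] for a related tight-binding model.

Recurrence, however, depends on the arithmetic of the spectrum [10,11]. For $n$ populated levels, Kotowski and Oszmaniec [7] and Gupta and Short [8] bound the time needed to regain fidelity $1-\varepsilon$ by $O(\varepsilon^{-(n-2)/2})$. Corresponding lower bounds are proved in [7] for random Hamiltonians, and the mean recurrence times of [9] assume rationally independent levels. Here we find the rational relations among the levels of all Husimi cacti. This gives the true exponents, with no genericity assumption.

## Quantum walks on Husimi cacti

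The cactus of generation $g\ge2$ has shells $k=1,\dots,g$ with $3\cdot2^{k-1}$ nodes each, so $N=3(2^g-1)$. Shell 1 is a triangle. Each node of shell $k<g$ forms a triangle with two children in shell $k+1$. Node $1$ is central and node $N$ is peripheral.

As in [1], the Hamiltonian $\mathbf H$ is the graph Laplacian, $\alpha_{j,j}(t)=\langle j|e^{-i\mathbf Ht}|j\rangle$, and $\pi_{j,j}=|\alpha_{j,j}|^2$. Bars denote averages over $j$. The spectral bound of [1,4] is $\bar\pi(t)\ge|\bar\alpha(t)|^2$.

We work with $\mathbf M=3-\mathbf H$ and recall its reduction by symmetry (cf. [5,6]). Let $M_m$ and $S_g$ be tridiagonal matrices of sizes $m$ and $g$, with off-diagonal entries $\sqrt2$ and diagonals
$$M_m:\ (-2,0,\dots,0,2),\qquad S_g:\ (1,0,\dots,0,2),$$
and let $M_1=(0)$. There are three kinds of invariant subspaces.

- States that are constant on shells give $S_g$.
- States that are constant on the shells of each main branch, and sum to zero over the three branches, give two copies of $M_g$.
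- For each node of shell $g-m$, states that are constant on the shells below one child and opposite below the other give $M_m$. There are $3\cdot2^{g-m-1}$ such copies.

The dimensions add up to $N$. For $j$ in shell $k$, the amplitude $a_k(t)=e^{3it}\alpha_{j,j}(t)$ is therefore
$$a_k(t)=\frac{\langle k|e^{iS_gt}|k\rangle+2\langle k|e^{iM_gt}|k\rangle}{3\cdot2^{k-1}}+\sum_{l=1}^{k-1}2^{-l}\langle l|e^{iM_{g-k+l}t}|l\rangle. \tag{1}$$

Put $x=\sqrt2\,y$, $y=z+1/z$, and $u_l(y)=(z^{l+1}-z^{-l-1})/(z-1/z)$. Expanding the determinants gives
$$\det(x-M_m)=2^{m/2}(u_m-2u_{m-2}),\qquad \det(x-S_g)=2^{(g-1)/2}(x-3)u_{g-1}. \tag{2}$$
The eigenvectors have components
$$\psi_l=u_{l-1}+\kappa u_{l-2}, \tag{3}$$
with $\kappa=\sqrt2$ for $M_m$ and $\kappa=-1/\sqrt2$ for $S_g$.

Thus $S_g$ has the eigenvalues $3$ and $2\sqrt2\cos(\pi l/g)$, $1\le l<g$. The spectra of $M_1,M_2,M_3$ are $\{0\}$, $\{\pm\sqrt6\}$ and $\{0,\pm2\sqrt2\}$. For $m\ge4$, with $w=z^2$, the nonzero eigenvalues $\pm x$ of $M_m$ correspond to the pairs of roots $w^{\pm1}\ne\pm1$ of
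$$R_m(w)=w^{m+1}-2w^m+2w-1,\qquad x^2=2(w+1)^2/w. \tag{4}$$

Let $X_m$ be the set of positive eigenvalues of $M_m$ other than $\sqrt6$, and let $n_m=|X_m|$. For $m\le3$ we set $X_m=\emptyset$. A bracket $[\,\cdot\,]$ equals 1 if its condition holds and 0 otherwise. The next lemma is an instance of Salem's construction [12].

**Lemma 1.** *For $m\ge4$, the numbers $x^2$, $x\in X_m$, form one full set of Galois conjugates, and $n_m=\lfloor m/2\rfloor-[m\equiv2 \bmod 6]\ge2$. Exactly one $x\in X_m$ exceeds $2\sqrt2$.*

*Proof.* Write $R_m=(1-2w)(G-1)$ with $G=w^m(w-2)/(1-2w)$. The function $G$ maps the unit circle to itself with winding number $m-1$, so $R_m$ has at least $m-1$ distinct roots there. Since $R_m(1)=0$, $R_m'(1)=3-m<0$ and $R_m(2)=3$, the remaining roots are some $\tau\in(1,2)$ and $1/\tau$. The irreducible factor containing $\tau$ has constant term $\pm1$, so it contains $1/\tau$. By Kronecker's theorem all other factors are cyclotomic.

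Suppose a root $w$ has finite order $n$. Since $w^m(w-2)=1-2w$, every prime ideal dividing $w-2$ divides 3. Hence the value at 2 of the $n$-th cyclotomic polynomial is a power of 3. For $n\ne1,6$, Zsigmondy's theorem [14] gives a prime factor of this value modulo which 2 has order $n$. So $n\in\{1,2,6\}$. Substitution shows that $n=2$ (that is, $x=0$) occurs exactly for odd $m$, and $n=6$ (that is, $x^2=6$) exactly for $m\equiv2 \bmod 6$. ∎

## Rational independence of the eigenvalues

Conjugates of Salem numbers can satisfy unexpected linear relations [13]. We show that the present frequencies satisfy none, even between different blocks. Let $\mathbb Q^{\rm ab}$ be the field generated by all roots of unity.

**Theorem 1.** *If a finite sum $\sum_{m\ge4}\sum_{x\in X_m}c_{m,x}\,x$ with rational coefficients lies in $\mathbb Q^{\rm ab}$, then all $c_{m,x}$ vanish.*

*Proof.* **Step 1: reduction.** Let $V_m$ be the rational vector space with basis $e_x$, $x\in X_m$, and put $e_{-x}=-e_x$. The group $\Gamma=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts by $\sigma e_x=e_{\sigma x}$. We shall prove two statements.

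(A) For each $m\ge4$ there is $x_0\in X_m$ with $xx_0\notin\mathbb Q(x^2,x_0^2)$ for all other $x\in X_m$.

(B) The representations $V_m$ are pairwise non-isomorphic.

Statement (A) is a form of Mackey's irreducibility criterion [15]. It provides, for each $x\ne x_0$, an element of $\Gamma$ acting on $e_x$ and $e_{x_0}$ by opposite signs. A linear map commuting with $\Gamma$ therefore has $e_{x_0}$ as an eigenvector. By the transitivity in Lemma 1, the map is a scalar. So $V_m$ is irreducible and, since $n_m\ge2$, the action is not abelian.

By (B), the kernel of the equivariant map $\bigoplus V_m\to\overline{\mathbb Q}/\mathbb Q^{\rm ab}$, $e_x\mapsto x$, is a sum of some of the $V_m$. None can occur, because $X_m\subset\mathbb Q^{\rm ab}$ would make the action on $V_m$ abelian. Thus (A) and (B) imply the theorem.

To prove them, embed $\overline{\mathbb Q}$ in an algebraic closure of $F$, the maximal unramified extension of $\mathbb Q_2$. Its residue field $\mathbb F$ is algebraically closed. We use the following standard facts [16]. Roots of unity of odd order are squares in $F$. A unit $1+2c$, with $c$ integral, is a square exactly when $c\equiv0\bmod2$. In particular, $-1$ is not a square.

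Let $w,w_0$ belong to $x,x_0$ through (4). For (A) it suffices to show that $ww_0$ is not a square in $F(w,w_0)$.

**Step 2: even $m$.** Here $R_m\equiv w^{m+1}-1\bmod2$ is separable. By Hensel's lemma the roots are $w=\zeta(1+2c)\in F$, one for each $\zeta$ with $\zeta^{m+1}=1$. Reducing $R_m(w)=0$ modulo 4 gives $c\equiv\zeta+\zeta^{-1}\bmod2$. This residue determines the pair $\zeta^{\pm1}$. Hence different $x\in X_m$ have different square classes $x^2\in 2(1+2c)F^{\times2}$, which proves (A).

Moreover, $\mathrm{Gal}(\overline F/F)$ acts on $V_m$ through the quadratic characters of these classes. They determine the occurring $\zeta$, whose largest order is $m+1$. This proves (B) among even indices.

**Step 3: local structure for odd $m$.** Write $m+1=qb$, with $q\ge2$ a power of 2 and $b$ odd. Then $R_m\equiv(w^b-1)^q\bmod2$. Consider a root $w$ congruent to some $\zeta\ne1$ with $\zeta^b=1$, and put $K=F(w)$.

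Since $R_m(\zeta)=2(\zeta-\zeta^{-1})$ is twice a unit, the corresponding Hensel factor is Eisenstein of degree $q$ in $\xi=w/\zeta-1$. Hence $\mathcal O_K/2=\mathbb F[\xi]/(\xi^q)$, and the squares in this ring are the even polynomials in $\xi$. We claim that
$$w\notin F^\times K^{\times2}. \tag{5}$$

First let $q=2$. The element $v=w/\zeta$ satisfies $v^2=1+2\beta+2\gamma v$ with $\beta,\gamma\in\mathcal O_F$. Modulo 4 we get $w^{m+1}=v^{2b}\equiv1+2\beta+2\gamma v$. On the other hand, $R_m(w)=0$ gives
$$w^{m+1}\equiv1+2(w+w^{-1})\equiv1+2(\zeta+\zeta^{-1})v \pmod 4.$$
Thus $\beta\equiv0$ and $\gamma\equiv\zeta+\zeta^{-1}\bmod2$, and
$$\mathrm N_{K/F}(w)\in-F^{\times2},\qquad \xi^2=2(\gamma-1)\xi+2(\gamma+\beta). \tag{6}$$
Elements of $F^\times K^{\times2}$ have square norm, so (5) follows.

Now let $q\ge4$. Units of $F$ are squares modulo 2, so it suffices to show that neither $w$ nor $2w$ is a square times a unit of $F$. For $w=\zeta(1+\xi)$ this is clear modulo 2.

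For $2w$, put $h=(m+1)/2$, which is even, $A=w^h-1$, and $B=w^{m-1}-1$. The element $B$ is a unit, and $R_m(w)=0$ reads $A(A+2)=2wB$. So $A$ has half the valuation of 2, and
$$\frac{2w}{A^2}=\frac1B\Big(1+\frac{A+2}{wB}\Big).$$
Both $A$ and $B$ are squares modulo 2. If the displayed unit were a square modulo 2, then $Aw$ would be one too. But $A$ is an even polynomial with lowest term of degree $q/2$. Hence $Aw$ has a nonzero term of odd degree $q/2+1<q$. This proves (5).

**Step 4: proof of (A) for odd $m\ge5$.** The linear coefficient in (2) gives
$$\prod_{x\in X_m}\frac{x^2}{2}=D:=\frac{3m-1}{2}\equiv1\pmod3 .$$

Suppose first that an odd prime $p$ divides $D$ to an odd power. Then $p\ge5$ and $3m\equiv1\bmod p$. With $s=w+1/w$,
$$\frac{wG'}{G}=m-\frac{3}{5-2s}\equiv-\frac{2(w+1)^2}{3w(5-2s)}\pmod p .$$
The points $0,2,\frac12$ are not roots of $R_m$ modulo $p$. Its only multiple root is therefore $-1$, with multiplicity three. Consequently the numbers $x^2/2=s+2$ are distinct modulo $p$, and they lie in the maximal unramified extension of $\mathbb Q_p$. Exactly one of them, $x_0^2/2$, is not a unit, and its valuation is that of $D$. So $x^2x_0^2$ has odd valuation for every $x\ne x_0$, which gives (A).

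Otherwise $D$ is a square or twice a square. Since $D\equiv1\bmod 3$, we have $D=r^2$, that is, $3m=2r^2+1$.

*If $r$ is even,* then $m\equiv3\bmod8$ and $q=4$. The four roots congruent to 1 are $\pm1$ and one pair $w_0^{\pm1}$. The corresponding $x_0^2$ is thus fixed by $\mathrm{Gal}(\overline F/F)$ and lies in $F$. All other $x$ have $\zeta\ne1$, and (5) shows that $x^2x_0^2$ is not a square in $F(w)$. This gives (A).

*If $r$ is odd,* then $m\equiv1\bmod16$, so $q=2$ and $b\ge9$. The only roots congruent to 1 are $\pm1$. Choose $w_0$ with $\zeta_0$ of order $b$, and put $K_0=F(w_0)$.

We first check that $-1$ is not a square in $K_0$. Every uniformizer of $F(i)$ has the form $2c'+c(1+i)$ with $c$ a unit, and so satisfies $(\mathrm{Tr}/2)^2\equiv \mathrm N/2\bmod2$. Applied to $\xi_0$, by (6), this would give $\gamma_0^2+\gamma_0+1\equiv0$. Then $\zeta_0$ would have order 5, contrary to its choice.

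Now let $x\ne x_0$, and suppose that $ww_0$ is a square in $F(w,w_0)$. There are three cases.

- If $F(w)\ne K_0$, take the norm to $K_0$. By (6), $-1$ is then a square in $K_0$.
- If $\zeta=\zeta_0^{\pm1}$, replace $w$ by $1/w$ if necessary, so that $w$ is the conjugate of $w_0$ over $F$. Then $ww_0\in-F^{\times2}$, and again $-1$ is a square in $K_0$.
- If $F(w)=K_0$ and $\zeta\ne\zeta_0^{\pm1}$, then $\xi^2/2$ and $\xi_0^2/2$ have different residues, by (6). So $\xi+\xi_0$ is a uniformizer, and $ww_0\equiv\zeta\zeta_0(1+\xi+\xi_0)$ is not a square modulo 2.

Each case is contradictory, and (A) is proved.

**Step 5: completion of (B).** Different odd $m$ give different dimensions. If an odd $V_m$ were isomorphic to an even one, Step 2 would place $X_m$ in a compositum of quadratic extensions of $F$.

If $b>1$, take a root with $\zeta\ne1$. Then $F(x)$ contains $K=F(w)$ by Hensel's lemma, and $F(x)=K(\sqrt c)$ for some $c\in F^\times$. This contradicts (5).

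If $b=1$, then $m\ge7$, all the $x^2/2$ are non-units, and their product is $D\equiv2\bmod4$. They are thus the roots of an Eisenstein polynomial of odd degree $(m-1)/2\ge3$. This is again a contradiction. ∎

## Recurrence times

Let $T_j(\varepsilon)$ be the first time $t\ge1$ with $\pi_{j,j}(t)\ge1-\varepsilon$. For $j$ in shell $k$, let $I=\{g-k+1,\dots,g\}$. With $\varphi$ denoting Euler's function, define
$$\begin{aligned}d(g,k)={}&\sum_{m\in I}n_m+\frac{\varphi(2g)}2+[4\nmid g]-[g\text{ is a power of }2,\ 3\notin I]\\&+[6\nmid g,\ I\text{ contains some }m\equiv2\bmod6].\end{aligned} \tag{7}$$

**Theorem 2.** *Let $d=d(g,k)$. For every $\eta>0$ there are $c,C>0$, independent of $\varepsilon$, such that for all small $\varepsilon$*
$$c\,\varepsilon^{-(d-1)/2+\eta}\le T_j(\varepsilon)\le C\,\varepsilon^{-(d-1)/2}. \tag{8}$$
*One has $d=2$ exactly for $N=9$ and for the central nodes of $N=21$, and then $\eta=0$ is allowed. In all other cases $d\ge3$. The recurrence times of $\bar\pi$ and $|\bar\alpha|^2$ obey (8) with $d=d(g,g)$.*

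*Proof.* Let $\mu(x)$ be the spectral weight of node $j$ at the eigenvalue $x$. Then
$$1-\pi_{j,j}(t)=\sum_{x,x'}\mu(x)\mu(x')\big(1-\cos(x-x')t\big). \tag{9}$$
We first show that the differences of populated levels span a rational vector space of dimension $d$.

Consecutive polynomials $u_l$ have no common zero, so by (3) $\psi_l$ cannot vanish at both $x$ and $-x$. Hence at least one member of each pair $\pm x$ in the blocks of (1) is populated. This includes $x=0$, which is an eigenvalue of $S_g$ for even $g$ and of $M_g$ for odd $g$. The uniform state, $x=3$, is populated too. The differences therefore span the same space as the eigenvalues of $S_g$ and of the $M_m$, $m\in I$.

By Theorem 1, the sets $X_m$ contribute $\sum_{m\in I}n_m$ to the dimension. The remaining eigenvalues lie in $\mathbb Q^{\rm ab}$. After multiplication by $\sqrt2$, their span is generated by:

- the space $W$ spanned by $\cos(\pi l/g)$, $1\le l<g$;
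- the number $\sqrt2$;
- the number $1$, if $3\in I$;
- the number $\sqrt3$, if $I$ contains some $m\equiv2\bmod6$.

The field $E=\mathbb Q(\cos(\pi/g))=W+\mathbb Q$ has degree $\varphi(2g)/2$. If an odd prime $p$ divides $g$, then $1\in W$, because the $p$-th roots of unity sum to zero. If $g$ is a power of 2, then $W$ is spanned by $g/2-1$ numbers, so $1\notin W$.

Next, $\sqrt2\in W$ if $4\mid g$, and $\sqrt2\notin E$ otherwise. Finally, $\sqrt3\in W$ if $6\mid g$, and $\sqrt3\notin E+\mathbb Q\sqrt2$ otherwise. Indeed, $E(\sqrt2)$ is unramified at 3 if $3\nmid g$, and $E$ is unramified at 2 if $g$ is odd. Adding up gives (7).

Choose a positive basis $\omega_1,\dots,\omega_d$ of the additive group generated by the differences. Write $\|\cdot\|$ for the distance to the nearest integer. By (9), up to constant factors,
$$1-\pi_{j,j}(t)\asymp\max_i\|\omega_it/2\pi\|^2. \tag{10}$$

Put $\theta_i=\omega_i/\omega_1$. Dirichlet's theorem gives a positive integer $n=O(\delta^{-(d-1)})$ with all $\|n\theta_i\|\le\delta$. Taking for $t$ a fixed integer multiple of $2\pi n/\omega_1$, with $\delta\asymp\sqrt\varepsilon$, proves the upper bound.

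Conversely, suppose $t\ge1$ and $\pi_{j,j}(t)\ge1-\varepsilon$. The integer $n$ nearest to $\omega_1t/2\pi$ is positive for small $\varepsilon$, and $\|n\theta_i\|=O(\sqrt\varepsilon)$. Schmidt's theorem [17] states that, for real algebraic numbers $1,\theta_2,\dots,\theta_d$ independent over $\mathbb Q$ and any $\eta'>0$,
$$\max_i\|n\theta_i\|\ge c\,n^{-1/(d-1)-\eta'}\qquad\text{for all }n\ge1 .$$
This proves the lower bound.

For $g\ge4$ we have $d\ge n_g+1\ge3$. The cases $g=2,3$ are read off from (7). When $d=2$, the number $\theta_2$ is a quadratic irrational, and Liouville's inequality allows $\eta'=0$.

Both averaged quantities have the form (9), with non-negative coefficients and with differences spanning the same space as the full spectrum. The same proof applies to them. ∎

The first values of $d$ are:

| $N$ | 9 | 21 | 45 | 93 | 189 | 381 |
|---|---|---|---|---|---|---|
| center | 2 | 2 | 3 | 5 | 6 | 7 |
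| periphery | 2 | 3 | 5 | 8 | 10 | 15 |

This accounts for the observation of [1]. From the center, $T_1$ grows as $\varepsilon^{-1/2}$ for $N=21$, as $\varepsilon^{-1+o(1)}$ for $N=45$, and as $\varepsilon^{-2+o(1)}$ for $N=93$. For the first two, counting levels as in [7,8] gives only the upper bounds $\varepsilon^{-2}$ and $\varepsilon^{-3}$. For large $g$, the value of $d$ is of order $g$ at the center and equals $g^2/4+O(g)$ at the periphery.

## Long time limit

Let $\Phi[f](\varepsilon)$ be the long time fraction of $t$ for which $f(t)\ge1-\varepsilon$. By the Kronecker–Weyl theorem, the phases of rationally independent frequencies behave under time averaging as independent uniform variables. Hence (10) gives $\Phi[\pi_{j,j}](\varepsilon)\asymp\varepsilon^{d/2}$ on a fixed cactus. We can also fix the accuracy and let the cactus grow.

**Proposition 1.** *For each $0<\varepsilon<5/9$ there are $c,C>0$ such that $N^{-C}\le\Phi[\pi_{1,1}](\varepsilon)\le N^{-c}$ for all large $N$.*

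*Proof.* At most $2g$ levels are populated. By the pigeonhole principle, all of them satisfy $\|xt/2\pi\|\le\delta$ during a fraction at least $\lceil1/\delta\rceil^{-2g}$ of the time. With (9) this gives the lower bound.

For the upper bound we need the weight $\nu(x)=1/\sum_l\psi_l^2$ of the first site of $M_g$. Summing the geometric series in (3), using $w^g=(1-2w)/(w-2)$, gives
$$\sum_l\psi_l^2=\frac{6/(3-x)-2g(3+x)}{x^2/2-4},\qquad \nu(x)=\frac{(3-x)(8-x^2)}{4\,[g(9-x^2)-3]}.$$
For $x^2<8$ and $g\ge4$ this yields $\nu(x)+\nu(-x)\le3/(2g)$.

For the remaining pair, $w=\tau$ tends to 2, since $R_g(v)<0$ for fixed $v\in(1,2)$ and large $g$. So $9-x^2=(2\tau-1)^2\tau^{-g-1}$ is exponentially small, and the weight of this pair tends to $1/2$. By (1),
$$|a_1(t)|\le\tfrac23+\tfrac23|Z|+o(1),\qquad Z=\sum_{x\in X_g,\ x^2<8}\big(\nu(x)e^{ixt}+\nu(-x)e^{-ixt}\big).$$
By Theorem 1, $Z$ is a sum of at most $g/2$ independent centered terms, each bounded by $3/(2g)$. Hoeffding's inequality, applied to the real and imaginary parts, bounds the probability of $|Z|\ge r$ by $4e^{-2gr^2/9}$. Since $1-\varepsilon>4/9$, the claim follows. ∎

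## Averaged probabilities

The space average is dominated by the outer shells, which behave differently from the center. Part (a) below uses the known fact that a level of weight above $1/2$ traps the walker [18]. Theorem 1 makes the resulting constant sharp.

**Theorem 3.** *(a) With $\rho=\sum_{m\ \mathrm{odd}}2^{1-m}/(3m-1)=0.5366\ldots$,*
$$\inf_t\pi_{N,N}(t)=(2\rho-1)^2+O(1/N).$$
*(b) For all $g\ge4$ and all $t$ one has $\bar\pi(t)\ge3/256$. For every large $g$, the spectral bound $|\bar\alpha(t)|^2$ equals $1/N^2$ at arbitrarily large times.*

*Proof.* (a) By (1), $a_g(t)$ is uniformly within $O(1/N)$ of
$$a(t)=\sum_{m\ge1}2^{-m}\langle m|e^{iM_mt}|m\rangle .$$
For odd $m$, the null vector of $M_m$ has squared components $1,2,1,\dots,2,1$. Its weight at the last site is $2/(3m-1)$, so the constant term of $a$ is $\rho$. Therefore $|a|\ge\rho-(1-\rho)$.

The positive frequencies of $a$ are $\sqrt6$, $2\sqrt2$ and the elements of the sets $X_m$. They are independent by Theorem 1. Any finite number of their phases can thus be brought close to $\pi$ simultaneously, so the bound is approached.

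(b) Consider $\mathrm{Re}(a_g-a_{g-1}/2)$ in (1). The blocks $M_1$, $M_2$ and $M_3$ contribute $1/2$, $0$ and $(\cos2\sqrt2t-1)/32$, respectively. All other terms have total absolute weight $1/4$. Hence $|a_g-a_{g-1}/2|\ge3/16$. The two outer shells contain more than $N/2$ and $N/4$ nodes, so the Cauchy–Schwarz inequality gives
$$\bar\pi\ge\tfrac12|a_g|^2+\tfrac14|a_{g-1}|^2\ge\tfrac13\big(\tfrac3{16}\big)^2=\tfrac3{256}.$$

Apart from $x=3$, the spectrum is symmetric. So $Ne^{3it}\bar\alpha(t)=e^{3it}+h(t)$ with $h$ real. As $g\to\infty$, $h/N$ converges uniformly to $\sum_m2^{-m-1}\,\mathrm{tr}\,e^{iM_mt}$, whose constant term is $\sum_{m\ \rm odd}2^{-m-1}=1/3$. By independence, this limit comes close to both $1$ and $-1/3$ at arbitrarily large times. For large $g$, therefore, $h$ has arbitrarily large zeros, and at these $|\bar\alpha|^2=1/N^2$. ∎

The spectral bound can thus miss the minima of $\bar\pi$ by a factor of order $N^2$. It was noted in [1] that it follows the strong maxima well. We now find how often these occur.

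**Theorem 4.** *Let $L=\log_2(1/\varepsilon)$, and let $f$ be any of $\pi_{N,N}$, $\bar\pi$ and $|\bar\alpha|^2$. As $\varepsilon\to0$, uniformly in $g\ge2L$,*
$$\log_2\Phi[f](\varepsilon)=-\frac{L^3}{24}+O(L^2\log L). \tag{11}$$

*Proof.* More than half of the nodes are peripheral, so
$$\Phi[|\bar\alpha|^2](\varepsilon)\le\Phi[\bar\pi](\varepsilon)\le\Phi[\pi_{N,N}](2\varepsilon).$$
It suffices to bound the last quantity from above and the first from below. Changing $\varepsilon$ by a factor 2 affects only the error term.

For the upper bound, let $x\in X_m$ with $m\le L$ and $x<2\sqrt2$. Reversing the sites and alternating the signs turns $M_m$ into $-M_m$. So the weight of $x$ at the last site equals that of $-x$ at the first. Since $|u_l|\le l+1$ on $[-2,2]$, (3) gives $|\psi_l|\le3l$. For node $N$ we therefore have $\mu(x)\ge2^{-m}/(9m^3)$, and also $\mu(0)\ge1/2$.

By (9), the condition $\pi_{N,N}\ge1-\varepsilon$ then confines the phase $xt$ to an arc of length $O(m^{3/2}2^{(m-L)/2})$. Each $m\ge4$ supplies $n_m-1=m/2+O(1)$ such phases, and all of them are independent by Theorem 1. Hence
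$$\log_2\Phi[\pi_{N,N}](\varepsilon)\le-\sum_{m\le L}\frac m2\cdot\frac{L-m}2+O(L^2\log L)=-\frac{L^3}{24}+O(L^2\log L).$$

For the lower bound, put $L'=\lfloor L+2\log_2L\rfloor<g$. Require
$$\|xt/2\pi\|^2\le2^{m-L}/L^3$$
for every positive eigenvalue $x$ of every $M_m$ with $m\le L'$. Such a block accounts for a fraction at most $m2^{-m}$ of all states. The remaining blocks together account for $O(L'2^{-L'})=O(\varepsilon/L)$. Therefore
$$1-|\bar\alpha|^2\le2\big(1-\mathrm{Re}\,e^{3it}\bar\alpha\big)=O(\varepsilon/L),$$
which is below $\varepsilon$ when $\varepsilon$ is small. By independence, the required conditions hold during a fraction
$$2^{-O(L)}\prod_{m\le L'}\big(2^{(m-L)/2}L^{-3/2}\big)^{n_m}$$
of the time. The factor $2^{-O(L)}$ accounts for the frequencies $\sqrt6$ and $2\sqrt2$. Taking the logarithm gives (11). ∎

## Conclusions

The eigenvalues of Husimi cacti satisfy only the rational relations that come from the symmetry of the spectrum and from roots of unity. This fixes the recurrence exponent for every generation and initial node, and identifies $N=21$ as the last cactus with a two-frequency motion.

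The center and the periphery exchange roles between the two limits considered. On a fixed large cactus, very accurate recurrences arrive much sooner at the center. At fixed high accuracy and growing size, central recurrences become polynomially rare in $N$, while peripheral and averaged ones keep a frequency bounded away from zero. The spectral bound has the same recurrence exponent and the same leading law (11) as the exact average, but it misses the positive floor of that average.

The constants in (8) depend on $g$, and for $d\ge3$ the lower one is ineffective, as in Schmidt's theorem. We do not claim that $3/256$ is optimal.
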